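\documentclass{amsproc}
\usepackage{amssymb, hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\K}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator*{\rdp}{{\prod}^\prime}

\title[Primitive ideals of nilpotent groups]{Nilpotent Locally Compact Groups\\with non-maximal primitive ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
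  Is every primitive ideal in the $C^*$-algebra of a nilpotent locally compact group maximal?
  This was conjectured by Carey and Moran, and is known for Lie groups, discrete groups and groups of class two.
  It is disproved here by a group of class three whose $C^*$-algebra has every stable separable AF algebra as a quotient.
  Nilpotent groups of type~I are shown to be CCR up to class three, but not in class four.
  The counterexamples come from restricted products of finite groups whose compact open subgroups encode systems of quadratic equations.
\end{abstract}
\maketitle

\section{The main questions}
\label{sec:main}
For a locally compact group $G$, let $C^*(G)$ denote its full $C^*$-algebra.
All representations are unitary and continuous.
The kernel $\ker\pi$ of a representation $\pi$ is taken in $C^*(G)$.
\begin{defn*}
  [Primitive ideal space]
  The kernels of the irreducible representations of $G$ are the primitive ideals of $C^*(G)$.
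  With the hull-kernel topology they form the space $\Prim(G)$.
\end{defn*}
The space $\Prim(G)$ is $T_1$ precisely when every primitive ideal is maximal, that is, when $\pi(C^*(G))$ is simple for every irreducible $\pi$.
\begin{defn*}
  [Type I and CCR]
  A $C^*$-algebra is of type~I if its image in each irreducible representation contains the algebra $\K$ of compact operators.
  It is CCR if each such image equals $\K$.
  The same terms are applied to $G$ when they apply to $C^*(G)$.
\end{defn*}
Thus $G$ is CCR if and only if it is of type~I and $\Prim(G)$ is $T_1$.
\begin{defn*}
  [AF algebra]
  An AF algebra is a non-zero $C^*$-algebra which is the closure of the union of an increasing sequence of finite dimensional $C^*$-subalgebras.
  It is separable, but need not have a unit.
\end{defn*}
\begin{example}
  \label{eg:unitization}
  On $\ell^2$, the algebra $\K+\C 1$ is AF and of type~I.
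  Its zero ideal is primitive and not maximal, so it is not CCR.
\end{example}
We consider two questions about a nilpotent locally compact group $G$.
\begin{enumerate}
\item Must $\Prim(G)$ be $T_1$?
\item If $G$ is of type~I, must it be CCR?
\end{enumerate}
A positive answer to the first, which would imply one to the second, is the conjecture of Carey and Moran \cite{CM}.
It has been proved for many classes of groups (see Section~\ref{sec:overview}), but as far as we know both questions have remained open in general.

Both answers are negative, and we determine the nilpotency class at which each fails.
The first fails in class three (Theorem~\ref{theorem:counterexample}).
Indeed, there is one second countable group of class three whose $C^*$-algebra maps onto $A\otimes\K$ for \emph{every} AF algebra $A$ (Theorem~\ref{theorem:universal}).
The second has a positive answer in class three (Theorem~\ref{theorem:class-three}) and a negative one in class four (Theorem~\ref{theorem:type-I}).

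\section{Overview}
\label{sec:overview}
Connected nilpotent Lie groups are CCR, by the work of Dixmier \cite{DixV} and Kirillov \cite{Kir}.
Discrete nilpotent groups are rarely of type~I, and for them the $T_1$ property is the natural substitute.
Moore and Rosenberg \cite{MR} studied this property systematically, and showed that among finitely generated solvable groups it characterizes the virtually nilpotent ones.
Poguntke \cite{Pog} established it for all discrete nilpotent groups.
Carey and Moran \cite{CM} proved it for second countable nilpotent groups with a compactly generated open normal subgroup.
Ludwig \cite{Lud} removed the countability assumption, and showed that for these groups even the closed prime ideals are maximal.
This is the most general result in arbitrary class of which we are aware.
It covers Lie groups, discrete groups and compactly generated groups.

In class two the $T_1$ property is known without further hypotheses (see Kaniuth \cite{Kan}).
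Caprace and Carter \cite{CC}, building on Baggett and Kleppner \cite{BK}, have recently characterized the groups of class two which are of type~I.
For higher class, Echterhoff and Kl\"uver \cite{EK} developed an orbit method for a large family of nilpotent locally compact groups.

Our construction resembles the method by which Prasad, Shapiro and Vemuri \cite[Sections~10 and~11]{PSV} constructed a Heisenberg group that is not of Mackey's form.
Their finite building blocks are all well behaved as groups.
The obstruction lies in the position of a subgroup in each block, and a restricted product turns this position into a property of a topological group.
Section~\ref{sec:motivation} explains the resemblance.
A restricted product alone is not enough for our purpose (Lemma~\ref{lemma:restricted-product}), and its factors have to be coupled.

Section~\ref{sec:generalities} states the results from representation theory which are needed.
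The positive answers, in classes two and three, are proved in Section~\ref{sec:small-class}.
In Section~\ref{sec:systems} a group of class three is attached to a system of quadratic equations over a finite field.
The system $x_j(1-x_{j+1})=0$ already refutes the conjecture.
In Section~\ref{sec:AF} the path space of an arbitrary Bratteli diagram is described by such a system, which yields the universal group.
In Section~\ref{sec:type-I} the construction is modified so as to keep a prescribed quotient while making the rest of the representation theory of type~I.
This raises the class by one.

\section{Motivation: restricted products}
\label{sec:motivation}
Let $K_j$ be a subgroup of a finite group $P_j$, for $j\geq 1$.
The restricted product $\rdp(P_j,K_j)$ consists of the elements of $\prod P_j$ with almost all components in the $K_j$.
It is topologized so that $\prod K_j$ is a compact open subgroup.
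When the $P_j$ are abelian, its Pontryagin dual is
\begin{equation}
  \label{eq:dual}
  \rdp(\widehat{P_j},K_j^\perp).
\end{equation}
In \cite{PSV} the $P_j$ carry symplectic forms, and $K_j$ is a maximal isotropic subgroup which is compatible with no polarization.

Here we shall take a group of quadratic functions on a finite vector space, and the subgroup spanned by one such function $q$.
This subgroup is in general not compatible with translations.
The characters given by evaluation at points form a single orbit of the translation group, and the annihilator of $q$ cuts out the quadric $q=0$ in this orbit.
By (\ref{eq:dual}), the topology of the restricted product remembers these quadrics.
However, if each factor has its own variables, no counterexample results.
The following observation is standard (compare \cite{Bla}).
\begin{lemma}
  \label{lemma:restricted-product}
  If $R=\rdp(P_j,K_j)$ with all $P_j$ finite, then $\Prim(R)$ is $T_1$.
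\end{lemma}
\begin{proof}
  Let $e_n$ be the normalized Haar measure of $\prod_{j>n}K_j$.
  The algebras $D_n=\C[P_1\times\dots\times P_n]e_n$ increase, and their union is dense in $C^*(R)$.
  Let $\pi$ be irreducible.
  As $P_1\times\dots\times P_n$ is a direct factor of $R$, the centre of its group algebra acts by scalars.
  So each $\pi(D_n)$ is zero or a full matrix algebra, and $\pi(C^*(R))$ is simple.
\end{proof}
We therefore let different equations share variables.
This amounts to replacing the restricted product by an open normal subgroup.

\section{Generalities}
\label{sec:generalities}
Write $\sigma\prec\pi$ if $\sigma$ is weakly contained in $\pi$, that is, if $\ker\pi\subset\ker\sigma$.
Write $\sigma\sim\pi$ if the kernels are equal.
A family of representations is treated as its direct sum.
Restriction, induction and tensor products preserve weak containment \cite{Fell}.
Two representations of an abelian group are weakly equivalent if and only if their spectral measures have the same support.
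\begin{lemma}
  \label{lemma:twists}
  Let $M$ be a closed normal subgroup of $G$ with $G/M$ abelian.
  For every representation $\pi$ of $G$ and every dense subset $E$ of $\widehat{G/M}$,
  \begin{equation*}
    \Ind_M^G(\pi|_M)\sim\{\pi\otimes\eta\;:\;\eta\in E\}.
  \end{equation*}
\end{lemma}
\begin{proof}
  The left side is $\pi\otimes L^2(G/M)$, and $L^2(G/M)\sim E$.
\end{proof}
The next three theorems are classical.
\begin{theorem}
  [{\cite[Chapter~4]{Dix}}]
  \label{theorem:Dixmier}
  The irreducible representations of a non-zero $C^*$-algebra of type~I are determined by their kernels, and its spectrum has a non-empty open Hausdorff subset.
\end{theorem}
\begin{theorem}
  [Mackey \cite{Mac}, Glimm \cite{Gli}]
  \label{theorem:Mackey}
  Let $M$ be a closed normal abelian subgroup of a second countable locally compact group $G$.
  Suppose that all $G$-orbits in $\hat M$ are locally closed.
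  Suppose also that, for each $\chi\in\hat M$, every representation of the stabilizer of $\chi$ in which $M$ acts by $\chi$ is of type~I.
  Then $G$ is of type~I.

  In particular, $M\rtimes\Gamma$ is of type~I if all $\Gamma$-orbits in $\hat M$ are locally closed and all stabilizers in $\Gamma$ are of type~I.
\end{theorem}
\begin{theorem}
  [{see \cite[Theorems~6.2 and~8.43]{Wil}}]
  \label{theorem:Glimm}
  Let a countable discrete group $H$ act freely on a second countable locally compact Hausdorff space $\Sigma$.
  If $C_0(\Sigma)\rtimes H$ is of type~I, then every orbit is discrete in its relative topology.
\end{theorem}
We also use the fact that a locally compact group with a closed abelian subgroup of finite index is of type~I.

\section{Groups of class two and three}
\label{sec:small-class}
The first result is known.
Its short proof is included because it shows that our examples have the least possible class.
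\begin{prop}
  \label{prop:class-two}
  If $G$ is nilpotent of class at most two, then $\Prim(G)$ is $T_1$.
\end{prop}
\begin{proof}
  Let $\pi$ be irreducible, and let $M$ be the closed subgroup of elements which act by scalars.
  It contains all commutators.
  So $\pi(g\inv xg)=\eta_g(x)\pi(x)$, where $\eta_g$ is a character of $G/M$.
  The $\eta_g$ form a group, which separates the points of $G/M$ by Schur's lemma, and is therefore dense in $\widehat{G/M}$.
  Since $\pi\otimes\eta_g\cong\pi$, Lemma~\ref{lemma:twists} gives $\pi\sim\Ind_M^G(\pi|_M)$.

  If $\sigma\prec\pi$ is irreducible, then $M$ acts in $\sigma$ by the same character as in $\pi$.
  Hence also $\sigma\otimes\eta_g\cong\sigma$, and $\sigma\sim\Ind_M^G(\sigma|_M)\sim\pi$.
\end{proof}
\begin{theorem}
  \label{theorem:class-three}
  If $G$ is of type~I and nilpotent of class at most three, then $G$ is CCR.
\end{theorem}
\begin{proof}
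  Let $M$ and $Z$ be the closures of $[G,G]$ and $[G,[G,G]]$.
  Then $M$ is abelian and $Z$ is central.
  Let $\pi$ be irreducible, and let $\chi$ be the character by which $Z$ acts.
  On the set of characters of $M$ which extend $\chi$, an element $g$ acts as translation by the character $a\mapsto\chi(a\inv g\inv ag)$.
  Let $\Lambda$ be the closure in $\hat M$ of the group of these characters.

  The support $Y$ of $\pi|_M$ is a union of cosets of $\Lambda$.
  Two distinct cosets in $Y$ would have disjoint $\Lambda$-invariant open neighbourhoods.
  Their spectral projections would be non-zero, orthogonal, and commute with $\pi(G)$.
  So $Y$ is a single coset, and has no proper non-empty closed invariant subset.

  Let $\mathcal P$ be the set of classes of irreducible $\rho$ such that $\rho|_M$ is supported in $Y$.
  It is closed in the spectrum of $C^*(G)$, and $\widehat{G/M}$ acts on it by homeomorphisms through tensor products.
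  For $\rho,\sigma\in\mathcal P$, both restrictions to $M$ have support equal to $Y$.
  By Lemma~\ref{lemma:twists},
  \begin{equation*}
    \rho\prec\Ind_M^G(\rho|_M)\sim\Ind_M^G(\sigma|_M)\sim\{\sigma\otimes\eta\;:\;\eta\in\widehat{G/M}\}.
  \end{equation*}
  Thus every orbit of $\widehat{G/M}$ is dense in $\mathcal P$.

  By Theorem~\ref{theorem:Dixmier}, $\mathcal P$ has a non-empty open Hausdorff subset.
  Its translates cover $\mathcal P$.
  If $\sigma\prec\pi$ is irreducible, then $\sigma\in\mathcal P$, and an open Hausdorff neighbourhood of $\sigma$ in $\mathcal P$ contains $\pi$.
  As $\sigma$ lies in the closure of $\pi$, this forces $\sigma\cong\pi$.
  Hence $\Prim(G)$ is $T_1$.
\end{proof}

\section{Quadratic systems, non-maximal primitive ideals}
\label{sec:systems}
Fix a prime $p$.
Let $\F$ be the field with $p$ elements, and put $\psi(s)=e^{2\pi is/p}$ for $s\in\F$.
Let $V=\prod_{i\geq1}\F$, with the product topology and coordinates $x_i$.
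Let $H\subset V$ be the subgroup of finitely supported sequences, with the \emph{discrete} topology.
\begin{defn*}
  [Quadratic system]
  A quadratic system is a sequence of products $q_j=\ell_jm_j$ ($j\geq1$), where $\ell_j$ and $m_j$ are given affine functions of finitely many coordinates, such that
  \begin{enumerate}
  \item[(a)] each coordinate occurs in only finitely many of the $\ell_j$ and $m_j$;
  \item[(b)] each coordinate function $x_i$ is one of the $\ell_j$.
  \end{enumerate}
\end{defn*}
\begin{defn*}
  [Almost solutions]
  For $n\geq0$ let
  \begin{equation*}
    \Sigma_n=\{x\in V\;:\;q_j(x)=0\text{ for all }j>n\}.
  \end{equation*}
  This is a compact subset of $V$, and is open in $\Sigma_{n+1}$.
  The space of almost solutions is $\Sigma=\bigcup_n\Sigma_n$, topologized so that each $\Sigma_n$ is open and keeps its topology.
\end{defn*}
By (a), translation gives a free action of $H$ on $\Sigma$ by homeomorphisms.

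Let $I_j$ be the set of indices of the coordinates occurring in $\ell_j$ or $m_j$.
Let $N_j$ be the additive group of functions $\F^{I_j}\to\F$ given by polynomials of degree at most two, and let $K_j=\F q_j$.
Set
\begin{equation}
  \label{eq:G}
  N=\rdp(N_j,K_j),\qquad G=N\rtimes H,
\end{equation}
where $H$ acts on each $N_j$ by translating the variables.
By (a), an element of $H$ acts trivially on almost all $N_j$, so it defines an automorphism of the topological group $N$.
Thus $G$ is a second countable, totally disconnected, locally compact group.
\begin{prop}
  \label{prop:group}
  Let $G$ be the group (\ref{eq:G}) of a quadratic system.
  \begin{enumerate}
  \item $G$ is an open normal subgroup of a restricted product of finite $p$-groups of class at most three.
    In particular it has class at most three.
  \item $C^*(G)$ is an AF algebra.
  \item $C_0(\Sigma)\rtimes H$ is a quotient of $C^*(G)$.
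  \end{enumerate}
\end{prop}
\begin{proof}
  Let $P_j=N_j\rtimes\F^{I_j}$.
  Commutation with a translation lowers the degree of a polynomial, so $P_j$ has class at most three.
  We have $\rdp(P_j,K_j)=N\rtimes\bigoplus_j\F^{I_j}$.
  By (a) and (b), restriction of coordinates embeds $H$ in the discrete abelian group $\bigoplus_j\F^{I_j}$.
  This proves (1).

  The restricted product is an increasing union of compact open subgroups, and hence so is $G$.
  Each of these is profinite.
  So any finite set of locally constant compactly supported functions on $G$ lies in a finite dimensional $*$-subalgebra of $C^*(G)$, and these subalgebras can be chosen to form an increasing sequence.
  This proves (2).

  For $x\in V$, let $\epsilon_x\in\prod\widehat{N_j}$ have $j$th component $f\mapsto\psi(f(x))$.
  The map $x\mapsto\epsilon_x$ is continuous, and is injective by (b).
  By (\ref{eq:dual}), $\hat N$ is the union of its compact open subgroups
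  \begin{equation*}
    \prod_{j\leq n}\widehat{N_j}\times\prod_{j>n}K_j^\perp.
  \end{equation*}
  The element $\epsilon_x$ lies in the $n$th of these exactly when $x\in\Sigma_n$.
  Therefore $\epsilon$ identifies $\Sigma$, with its action of $H$, with a closed invariant subset of $\hat N$.
  Since $C^*(G)=C_0(\hat N)\rtimes H$, restriction of functions gives (3).
\end{proof}
For $x\in\Sigma$, let $\pi_x$ be the representation of $G$ on $\ell^2(x+H)$ in which $H$ acts by translations, and $f=(f_j)\in N$ multiplies the basis vector $\delta_y$ by
\begin{equation*}
  \epsilon_y(f)=\psi\Big(\sum_jf_j(y)\Big).
\end{equation*}
The sum has finitely many non-zero terms.
The characters $\epsilon_y$ are distinct and $H$ permutes the $\delta_y$ transitively, so $\pi_x$ is irreducible.
\begin{theorem}
  [A non-maximal primitive ideal]
  \label{theorem:counterexample}
  Let $G$ be the group of the system $q_j=x_j(1-x_{j+1})$, and let $\one=(1,1,\ldots)$.
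  Then $\ker\pi_\one\subsetneq\ker\pi_0$.
  Hence $\Prim(G)$ is not $T_1$.
\end{theorem}
\begin{proof}
  Let $y^{(n)}\in\one+H$ consist of $n$ zeros followed by ones.
  These points lie in $\Sigma_0$ and converge there to $0$.
  So $\epsilon_{y^{(n)}}\to\epsilon_0$ uniformly on compact subsets of $N$.
  The diagonal matrix coefficient of $\delta_y$ equals $\epsilon_y$ on $N$ and vanishes outside $N$.
  Thus the coefficient of the cyclic vector $\delta_0$ of $\pi_0$ is a limit, uniformly on compact sets, of diagonal coefficients of $\pi_\one$.
  Therefore $\pi_0\prec\pi_\one$.

  Let $K'$ be the compact open subgroup of $N$ generated by $\prod K_j$ and the function $x_1\in N_1$.
  Let $e\in C^*(G)$ be the projection given by the function $\overline{\epsilon_\one}$ on $K'$, divided by the volume of $K'$.
  It fixes $\delta_y$ if $\epsilon_y$ agrees with $\epsilon_\one$ on $K'$, and kills $\delta_y$ otherwise.
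  Agreement means that $y_1=1$ and $y_j(1-y_{j+1})=0$ for all $j$, which forces $y=\one$.
  So $\pi_\one(e)$ has rank one, while $\pi_0(e)=0$.
\end{proof}
\begin{remark}
  Since $e\in L^1(G)$, the kernels of $\pi_\one$ and $\pi_0$ in $L^1(G)$ are also strictly nested.
  By Lemma~\ref{lemma:restricted-product} and Proposition~\ref{prop:group}, the example shows in addition that the $T_1$ property does not pass to open normal subgroups of nilpotent groups.
\end{remark}

\section{Bratteli diagrams, a universal group}
\label{sec:AF}
Let $A$ be the closure of the union of non-zero finite dimensional $C^*$-algebras $A_0\subset A_1\subset\cdots$.
Its Bratteli diagram \cite{Bra} has a vertex set $\mathcal V_n$ indexing the simple summands of $A_n$.
For $n\geq1$ it has a finite set $E_n$ of edges $e$, with source $s(e)\in\mathcal V_{n-1}$ and range $r(e)\in\mathcal V_n$, which record the multiplicities of $A_{n-1}\subset A_n$.
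Every vertex is the source of an edge.

Index the coordinates of $V$ by the edges.
For each $n\geq1$ take the following products, which we call the equations of level $n$:
\begin{equation}
  \label{eq:paths}
  \begin{aligned}
    &x_e(1-x_e)&&(e\in E_n),\\
    &x_ex_f&&(e,f\in E_n,\ e\neq f),\\
    &1\cdot\Big(1-\sum_{e\in E_n}x_e\Big),\\
    &x_ex_f&&(e\in E_n,\ f\in E_{n+1},\ r(e)\neq s(f)).
  \end{aligned}
\end{equation}
Listed in order of level, they form a quadratic system.
The first three lines vanish exactly when $x|_{E_n}$ is the indicator function $1_e$ of a single edge $e$.
The fourth line then requires consecutive edges to form a path.
The proof below is a variant of the usual path model for AF algebras \cite{Ren}.
\begin{prop}
  \label{prop:AF}
  For the system (\ref{eq:paths}), $C_0(\Sigma)\rtimes H\cong A\otimes\K$.
\end{prop}
\begin{proof}
  Put $B=C_0(\Sigma)\rtimes H$, and let $u_h$ be the unitary multiplier which implements translation by $h\in H$.
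  Let $W_n=\F^{E_1\cup\dots\cup E_n}\subset H$.
  A solution of all equations of level greater than $n$ consists of an arbitrary $\alpha\in W_n$ together with an infinite path starting at some $v\in\mathcal V_n$.
  Let $C(\alpha,v)$ be the set of these solutions with given $\alpha$ and $v$.
  For fixed $n$ these are disjoint, non-empty, compact open subsets of $\Sigma$, and
  \begin{equation}
    \label{eq:refine}
    C(\alpha,v)=\coprod_{s(e)=v}C(\alpha+1_e,r(e)).
  \end{equation}
  Translation by $\alpha-\beta$ carries $C(\beta,v)$ onto $C(\alpha,v)$.
  So the elements
  \begin{equation*}
    e^v_{\alpha\beta}=u_{\alpha-\beta}\,1_{C(\beta,v)}\qquad(\alpha,\beta\in W_n,\ v\in\mathcal V_n)
  \end{equation*}
  are matrix units for a subalgebra $B_n\cong\bigoplus_{v\in\mathcal V_n}M_{|W_n|}(\C)$.
  By (\ref{eq:refine}),
  \begin{equation*}
    e^v_{\alpha\beta}=\sum_{s(e)=v}e^{r(e)}_{\alpha+1_e,\,\beta+1_e}.
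  \end{equation*}
  Hence $B_n\subset B_{n+1}$, with the same multiplicities as $A_n\subset A_{n+1}$.

  A compact open subset of $\Sigma$ lies in some $\Sigma_m$, and is defined there by conditions on finitely many coordinates.
  So for all large $n$ it is a union of sets $C(\alpha,v)$ with $v\in\mathcal V_n$.
  Since $H=\bigcup W_n$, it follows that $\bigcup B_n$ is dense in $B$.
  Thus $B$ is AF, and $K_0(B)\cong K_0(A)$ as ordered groups.

  In each simple summand of $B_{n+1}$, the unit of $B_n$ has rank at most
  \begin{equation*}
    |E_{n+1}|\,|W_n|\leq\tfrac12p^{|E_{n+1}|}|W_n|=\tfrac12|W_{n+1}|.
  \end{equation*}
  So $2[1_{B_n}]\leq[1_{B_{n+1}}]$ in $K_0(B_{n+1})$, and every positive element of $K_0(B)$ is the class of a projection in $B$.
  The same is true of $A\otimes\K$.
  By Elliott's theorem \cite{Ell}, an AF algebra is determined by its ordered $K_0$-group together with the set of classes of its projections.
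  Therefore $B\cong A\otimes\K$.
\end{proof}
\begin{theorem}
  [A universal group of class three]
  \label{theorem:universal}
  For each prime $p$ there is a second countable nilpotent locally compact group $G$ of class three, open and normal in a restricted product of finite $p$-groups, such that
  \begin{enumerate}
  \item every non-zero quotient of $C^*(G)$ is an AF algebra;
  \item for every AF algebra $A$, the algebra $A\otimes\K$ is a quotient of $C^*(G)$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Ghasemi and Kubi\'s \cite{GK} constructed a separable AF algebra which has every separable AF algebra as a quotient.
  Let $G$ be the group of its system (\ref{eq:paths}).
  Quotients of AF algebras are AF, so both assertions follow from Propositions~\ref{prop:group} and~\ref{prop:AF}.
  The class is exactly three by Example~\ref{eg:unitization} and Proposition~\ref{prop:class-two}.
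\end{proof}
Recall that a space is sober if each irreducible closed subset is the closure of a unique point.
\begin{cor}
  \label{cor:spaces}
  Let $G$ be as in Theorem~\ref{theorem:universal}.
  A topological space is homeomorphic to a closed subset of $\Prim(G)$ if and only if it is sober and has a countable base of compact open sets.
  In particular, every finite $T_0$ space occurs, and $C^*(G)$ has a primitive ideal which lies in no maximal closed ideal.
\end{cor}
\begin{proof}
  By Bratteli and Elliott \cite{BE}, the non-empty spaces described are exactly the primitive ideal spaces of AF algebras.
  Tensoring with $\K$ does not change the primitive ideal space, so Theorem~\ref{theorem:universal} applies.
  For the last assertion, take the positive integers with the sets $\{n,n+1,\ldots\}$ as the non-empty closed sets.
  This space satisfies both conditions and has no closed point.
\end{proof}

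\section{Power series, groups of type I which are not CCR}
\label{sec:type-I}
In Section~\ref{sec:systems} only one closed subset of $\hat N$ was under control.
To obtain a group of type~I we must control all orbits and all stabilizers.
We do so by adding discrete coordinates which, away from the part that is to be kept, prevent all but finitely many translations from returning near a given point.

Fix a quadratic system.
Write $\ell_j(z,x)$ and $m_j(z,x)$ for the linear forms on $\F\times V$ which restrict to $\ell_j$ and $m_j$ at $z=1$.
Let $\OO=\F[[t]]$, and let $T=\F((t))/\OO$, a discrete $\OO$-module.
The pairing $\psi(\res(ac))$, where $\res$ is the coefficient of $t\inv$, identifies $\OO$ with the dual of $T$.
Identify $H$ with $T$ by $h\mapsto\sum_ih_it^{-i}$.
Two properties of this identification will be used:
\begin{itemize}
\item for each $h\in H$, we have $t^jh=0$ for all large $j$;
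\item for each non-zero $a\in\OO$, the group $\{h\in H:ah=0\}$ is finite.
\end{itemize}

Let $\Gamma$ be the set of triples
\begin{equation*}
  (h,d,c)\in H\times\prod_{j\geq1}\OO\times\bigoplus_{j\geq1}T
  \quad\text{such that}\quad d_j(0)=\ell_j(0,h)\text{ for all }j.
\end{equation*}
Here $d_j(0)$ is the constant term of $d_j$, the middle factor is compact, and the other two are discrete.
Under the law
\begin{equation*}
  (h,d,c)(h',d',c')=\big(h+h',\;d+d',\;(c_j+c'_j+t^jd_jh')_j\big),
\end{equation*}
$\Gamma$ is a second countable locally compact group.
The subgroup $C$ of elements $(0,0,c)$ is central, and $\Gamma/C$ is abelian.
For a subgroup $S$ of $H$, let $\Gamma_S$ be the open subgroup defined by $h\in S$.
In particular $\Gamma_0=D\times C$ is abelian, where $D=\prod_jt\OO$.
\begin{lemma}
  \label{lemma:Gamma}
  For every subgroup $S$ of $H$, the group $\Gamma_S$ is of type~I.
\end{lemma}
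\begin{proof}
  Apply Theorem~\ref{theorem:Mackey} with $M=\Gamma_0$.
  A character of $\Gamma_0$ is a pair $(\delta,\zeta)$, with $\delta$ in the discrete group $\hat D$ and $\zeta\in\hat C=\prod_j\OO$.
  For $g=(h,d,c)$,
  \begin{equation*}
    g\inv(0,d',c')g=\big(0,d',(c'_j+t^jd'_jh)_j\big).
  \end{equation*}
  So $g$ fixes $\zeta$ and multiplies $\delta$ by $d'\mapsto\psi(\sum_j\res(t^j\zeta_jd'_jh))$.
  Each orbit lies in a closed discrete set $\hat D\times\{\zeta\}$, and is therefore closed.

  If some $\zeta_j\neq0$, then elements of the stabilizer satisfy $t^{j+1}\zeta_jh=0$.
  The stabilizer then contains the abelian group $\Gamma_0$ with finite index.
  If $\zeta=0$, the representations in question factor through the abelian group $\Gamma_S/C$.
  In both cases they are of type~I.
\end{proof}
Let $X$ be the additive group of all tuples
\begin{equation*}
  \xi=\big(z,x,(a_j,b_j,u_j,v_j)_{j\geq1}\big),\qquad
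  z\in\F,\quad x\in V,\quad a_j,b_j\in\OO,\quad u_j,v_j\in T,
\end{equation*}
such that $a_j(0)=\ell_j(z,x)$ for all $j$, and such that the three sequences
\begin{equation*}
  w=(b_j(0))_j,\qquad u=(u_j)_j,\qquad v=(v_j)_j
\end{equation*}
have finite support.
Topologize $X$ so that the subgroup $w=u=v=0$ is open and carries its compact product topology.
This is again a restricted product topology, and $w$, $u$ and $v$ are locally constant functions of $\xi$.
Put $y_j=m_j(z,x)$ and
\begin{equation*}
  \Phi_j(\xi)=\begin{pmatrix}z&a_j&u_j\\y_j&b_j&v_j\end{pmatrix}.
\end{equation*}

For $g=(h,d,c)\in\Gamma$, put $\mu_j=m_j(0,h)$.
Define $\xi g$ by replacing $x$ with $x+zh$ and setting
\begin{equation}
  \label{eq:action}
  \Phi_j(\xi g)=\begin{pmatrix}1&0\\\mu_j&1\end{pmatrix}\Phi_j(\xi)
  \begin{pmatrix}1&d_j&c_j\\0&1&t^jh\\0&0&1\end{pmatrix}.
\end{equation}
Explicitly, $z$ is fixed and the new entries are
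\begin{equation}
  \label{eq:explicit}
  \begin{aligned}
    a_j'&=a_j+zd_j,&\qquad u_j'&=u_j+zc_j+t^ja_jh,\\
    b_j'&=b_j+y_jd_j+\mu_ja_j',&v_j'&=v_j+y_jc_j+t^jb_jh+\mu_ju_j',
  \end{aligned}
\end{equation}
and $y_j'=y_j+z\mu_j$.
These are consistent with the change in $x$, since $a_j'(0)=\ell_j(z,x+zh)$ and $y_j'=m_j(z,x+zh)$.

For fixed $h$ and $c$, the quantities $d_j(0)$, $\mu_j$, $c_j$ and $t^jh$ vanish for all but finitely many $j$.
So $w$, $u$ and $v$ change only in a fixed finite set of places.
It follows that $\xi g\in X$, and that $(\xi,g)\mapsto\xi g$ is continuous.
In (\ref{eq:action}) the left factors commute with each other, and the right factors multiply according to the law of $\Gamma$.
We therefore have a right action of $\Gamma$ on $X$ by automorphisms, and may form
\begin{equation*}
  G^\sharp=\hat X\rtimes\Gamma.
\end{equation*}
This group is second countable and totally disconnected.

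The action is controlled by two minors of $\Phi_j$, namely
\begin{equation*}
  \Omega_j=zb_j-y_ja_j\in\OO,\qquad U_j=zv_j-y_ju_j\in T.
\end{equation*}
From (\ref{eq:action}),
\begin{equation}
  \label{eq:minors}
  \Omega_j(\xi g)=\Omega_j(\xi),\qquad U_j(\xi g)=U_j(\xi)+t^j\Omega_j(\xi)h.
\end{equation}
Let $X'$ be the closed invariant set on which $z=1$ and all $\Omega_j$ vanish.
On $X'$ we have $w_j=q_j(x)$.
Since $w$ is finitely supported and locally constant, $\xi\mapsto x$ is a continuous map
\begin{equation}
  \label{eq:projection}
  X'\longrightarrow\Sigma,
\end{equation}
under which $(h,d,c)$ acts as translation by $h$.
\begin{lemma}
  \label{lemma:sharp}
  The group $G^\sharp$ is nilpotent of class at most four, and the algebra $(C_0(\Sigma)\rtimes H)\otimes\K$ is a quotient of $C^*(G^\sharp)$.
\end{lemma}
\begin{proof}
  By (\ref{eq:explicit}), $\Gamma$ acts trivially on the four successive quotients of
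  \begin{equation*}
    X\supset\{z=0\}\supset\{z=x=a=0\}\supset\{z=x=a=b=u=0\}\supset0.
  \end{equation*}
  Dually, there is a series $\hat X=M_1\supset\dots\supset M_5=0$ with $[M_i,\Gamma]\subset M_{i+1}$.
  By the three subgroups lemma, $[M_1,[\Gamma,\Gamma]]\subset M_3$.
  Since $\Gamma$ has class at most two, the second and third terms of the lower central series of $G^\sharp$ lie in $M_2[\Gamma,\Gamma]$ and $M_3$ respectively.
  So the fifth term is trivial.

  Let $Y$ be the subset of $X'$ on which all $U_j$ vanish.
  It is closed, and invariant by (\ref{eq:minors}).
  So $C_0(Y)\rtimes\Gamma$ is a quotient of $C^*(G^\sharp)=C_0(X)\rtimes\Gamma$.
  On $Y$ we have $b_j=y_ja_j$ and $v_j=y_ju_j$.
  Hence
  \begin{equation*}
    \xi\mapsto\big(x,\;(a_j-a_j(0))_j,\;u\big)
  \end{equation*}
  is a homeomorphism from $Y$ onto $\Sigma\times\Gamma_0$, under which $\Gamma_0$ acts by translation on the second factor.
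  If $\xi,\xi'\in Y$ and $x'=x+h$ with $h\in H$, then exactly one element $(h,d,c)$ carries $\xi$ to $\xi'$.
  It is given by $d_j=a'_j-a_j$ and $c_j=u'_j-u_j-t^ja_jh$, and depends continuously on $(\xi,\xi',h)$.
  Thus the transformation groupoid of $(Y,\Gamma)$ is the product of that of $(\Sigma,H)$ with the pair groupoid of $\Gamma_0$.
  Its $C^*$-algebra is $(C_0(\Sigma)\rtimes H)\otimes\K(L^2(\Gamma_0))$.
\end{proof}
\begin{defn*}
  [Confined point]
  A point $\xi\in X$ is confined if there are a neighbourhood $W$ of $\xi$ and a finite subgroup $S$ of $H$ such that $\xi g\in W$ implies $g\in\Gamma_S$.
\end{defn*}
\begin{lemma}
  \label{lemma:confined}
  A confined point has a locally closed orbit and a stabilizer of type~I.
\end{lemma}
\begin{proof}
  The group $C$ changes only the coordinates $u$ and $v$.
  So $\xi C$ lies in a coset of a discrete subgroup of $X$, and is closed.
  As $\Gamma_S/C$ is compact, $\xi\Gamma_S$ is closed too.
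  Now $\xi\Gamma\cap W=\xi\Gamma_S\cap W$.
  So the orbit is locally closed at $\xi$, and hence at each of its points.
  The stabilizer is a closed subgroup of $\Gamma_S$, in which the abelian group $\Gamma_0$ has finite index.
\end{proof}
\begin{prop}
  \label{prop:type-I}
  If $C_0(\Sigma)\rtimes H$ is of type~I, then so is $G^\sharp$.
\end{prop}
\begin{proof}
  By Theorem~\ref{theorem:Mackey}, it suffices to show that each $\xi\in X$ has a locally closed orbit and a stabilizer of type~I.
  There are four cases.
  In the first three we show that $\xi$ is confined, so that Lemma~\ref{lemma:confined} applies.

  \emph{Case 1: $z\neq0$ and some $\Omega_j\neq0$.}
  The function $U_j$ is locally constant.
  By (\ref{eq:minors}), if $\xi g$ is close enough to $\xi$ then $t^j\Omega_jh=0$.
  This equation defines a finite subgroup of $H$.

  \emph{Case 2: $z\neq0$ and all $\Omega_j=0$.}
  Multiplication by $z\inv$ is a homeomorphism of $X$ which commutes with $\Gamma$, so we may assume that $\xi\in X'$.
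  By Theorem~\ref{theorem:Glimm}, $x$ has a neighbourhood in $\Sigma$ containing no point $x+h$ with $h\neq0$.
  By continuity of (\ref{eq:projection}), $\xi$ is confined, with $S=0$.

  \emph{Case 3: $z=0$ and some $a_j\neq0$.}
  Here $u_j'=u_j+t^ja_jh$.
  As $u_j$ is locally constant, if $\xi g$ is close enough to $\xi$ then $t^ja_jh=0$.
  This again defines a finite subgroup of $H$.

  \emph{Case 4: $z=0$ and all $a_j=0$.}
  Then $\ell_j(0,x)=0$ for all $j$.
  By condition (b), $x=0$, and so all $y_j$ vanish.
  By (\ref{eq:explicit}), only $v$ changes along the orbit, and its change depends only on $h$.
  So the orbit is closed, and the stabilizer is $\Gamma_S$ for some subgroup $S$ of $H$.
  It is of type~I by Lemma~\ref{lemma:Gamma}.
\end{proof}
\begin{theorem}
  [Groups of type I which are not CCR]
  \label{theorem:type-I}
  For every AF algebra $A$ of type~I, there is a second countable, totally disconnected, locally compact group $G^\sharp$ of type~I, nilpotent of class at most four, such that $A\otimes\K$ is a quotient of $C^*(G^\sharp)$.
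  In particular, there is a nilpotent group of class four which is of type~I and is not CCR.
\end{theorem}
\begin{proof}
  Use the system (\ref{eq:paths}) of $A$.
  By Proposition~\ref{prop:AF}, $C_0(\Sigma)\rtimes H\cong A\otimes\K$, which is of type~I.
  The first assertion now follows from Lemma~\ref{lemma:sharp} and Proposition~\ref{prop:type-I}.
  Quotients of CCR algebras are CCR, so the algebra of Example~\ref{eg:unitization} gives a group which is not CCR.
  Its class is exactly four by Theorem~\ref{theorem:class-three}.
\end{proof}
\begin{cor}
  \label{cor:thresholds}
  Let $k$ be a positive integer.
  All nilpotent locally compact groups of class at most $k$ have $T_1$ primitive ideal space if and only if $k\leq2$.
  All those of type~I are CCR if and only if $k\leq3$.
\end{cor}
\begin{proof}
  Combine Proposition~\ref{prop:class-two} with Theorem~\ref{theorem:counterexample}, and Theorem~\ref{theorem:class-three} with Theorem~\ref{theorem:type-I}.
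\end{proof}

\end{document}
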